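# A short proof of the classification of componentwise linear tetrahedral curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Francisco, Migliore and Nagel proved that the ideal of a tetrahedral curve is componentwise linear unless the curve reduces to a complete intersection of type (2,2). We give a short proof over any field. We order the monomials of each degree by an explicit quadratic function. One exchange lemma then shows that this order has linear quotients, unless some monomial colon of the ideal is such a complete intersection. We also obtain a closed criterion in the six weights, linear quotients for the ideal itself, and an extension to all intersections of powers of monomial primes in four variables.

## 1. Introduction

Let $K$ be any field, $R=K[x_1,x_2,x_3,x_4]$ and $\mathbb N=\{0,1,2,\dots\}$. Weights $w_{ij}=w_{ji}\in\mathbb N$ define the *tetrahedral ideal*
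$$I=\bigcap_{1\le i<j\le 4}(x_i,x_j)^{w_{ij}}.$$
We also denote it by $(a_1,\dots,a_6)=(w_{12},w_{13},w_{14},w_{23},w_{24},w_{34})$. It is *trivial* if all weights vanish, so that $I=R$.

We call $I$ *ACM* (arithmetically Cohen–Macaulay) if $\operatorname{depth}R/I\ge2$, and we count the trivial ideal as ACM. We call $I$ *componentwise linear* [HH] if, for every $d$, the ideal $(I_d)$ generated by its forms of degree $d$ has a linear resolution.

In this paper a *(2,2) complete intersection* is one of the three ideals obtained by permuting the variables in
$$Q=(x_1x_2,\,x_3x_4)=(0,1,1,1,1,0).$$

We recall the reduction of Migliore and Nagel [MN]. The *weight of the facet $i$* is $W_i=\sum_{j\ne i}w_{ij}$. To *reduce* this facet is to lower each positive weight $w_{ij}$, $j\neq i$, by one. This replaces $I$ by $I:x_i$. The reduction is *admissible* if the monomial $F_i=\prod_{j\ne i}x_j^{w_{ij}}$ lies in $I$, that is, if
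$$w_{ij}+w_{ik}\ge w_{jk}\qquad\text{for all distinct } j,k\ne i.$$
Every monomial of $I$ not divisible by $x_i$ is a multiple of $F_i$. So an admissible reduction expresses $I=x_i(I:x_i)+(F_i)$ as a basic double link.

A *reduction sequence* starts with $I$ and repeatedly reduces a facet of maximal weight, with ties broken arbitrarily. The total weight drops at each step, so the sequence reaches $R$, where it stops.

The following is the main theorem of [FMN] (Corollary 4.9 there).

**Theorem 1** (Francisco–Migliore–Nagel). *Let $I$ be a nontrivial tetrahedral ideal.*

**(a)** *If $I$ is not ACM, then $I$ is componentwise linear.*

**(b)** *Suppose $I$ is ACM, and fix any reduction sequence of $I$. Then all its steps are admissible, and the following are equivalent:*

- *(i) $I$ is componentwise linear;*
- *(ii) no term of the sequence is $(0,r,r,r,r,0)$ with $r\ge1$, up to permuting the variables;*
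- *(iii) no term of the sequence is a (2,2) complete intersection.*

### Previous work

The only proof of Theorem 1 that I know is the original one, an induction along the reduction sequence. It uses:

1. the linear resolution of the curves with no admissible reduction, obtained by finding their generators and constructing a cellular resolution [MN, Theorem 4.2];
2. a degree-by-degree mapping cone analysis of basic double links [FMN, Section 3];
3. a determination of when $F_i$ is a minimal generator of $I:x_i$ [FMN, Theorem 4.8];
4. an inspection of the curves with weights in $\{0,1\}$.

The same paper gives a numerical criterion for componentwise linearity when $a_2=a_5=0$. In general it gives a numerical condition that is necessary, but not sufficient, for failure [FMN, Corollaries 4.11 and 4.12].

Francisco and Van Tuyl [FVT] proved that an intersection of at most three powers of monomial primes is componentwise linear. This covers the curves with at most three nonzero weights. Francisco [F], and later Giang and Hoa [GH], characterized the ACM property numerically.

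### What is new

Call $I$ *exceptional* if $I:x^m$ is a (2,2) complete intersection for some $m\in\mathbb N^4$. Call such an $m$ a *witness*. We prove the following directly.

**Theorem 2.** *A tetrahedral ideal is componentwise linear if and only if it is not exceptional.*

The proof, in Section 2, rests on one exchange lemma and treats ACM and non-ACM curves together. Section 3 translates Theorem 2 into Theorem 1. None of the ingredients 1–4 is needed, and no result of [FMN] or [MN] is assumed. Section 4 contains three further consequences, which are not needed for either theorem.

Besides the depth lemma and the Auslander–Buchsbaum formula, the proofs of the two theorems use two standard facts.

**Linear quotients** ([HT]; [CH, Lemma 4.1]). Let $f_1,\dots,f_n$ be distinct monomials of the same degree. If each ideal $(f_1,\dots,f_{p-1}):f_p$ is generated by variables, then $(f_1,\dots,f_n)$ has a linear resolution.

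**Multigraded Betti numbers** ([MS, Theorem 1.34]). For a monomial ideal $I$ and $b\in\mathbb N^4$, we have $\beta_{p,b}(I)=\dim_K\widetilde H_{p-1}(\Delta_b;K)$. Here $\Delta_b$ is the simplicial complex of squarefree vectors $\tau$ with $x^{b-\tau}\in I$. We use this only to reprove the known admissibility assertion in Theorem 1(b).

## 2. Proof of Theorem 2

Write $|u|=\sum_i u_i$, and let $e_1,\dots,e_4$ be the unit vectors. The *slacks* of $u\in\mathbb N^4$ are the six numbers
$$s_{ij}(u)=u_i+u_j-w_{ij}.$$
Thus $x^u\in I$ if and only if all slacks of $u$ are nonnegative.

The colon $I:x^m$ is the tetrahedral ideal with weights $\max\{0,-s_{ij}(m)\}$. Hence $m$ is a witness exactly when its slack is nonnegative on two disjoint pairs of indices and equals $-1$ on the other four pairs. If we number the variables so that the two pairs are $\{1,2\}$ and $\{3,4\}$, this reads
$$w_{ij}=m_i+m_j+1\quad(i\in\{1,2\},\ j\in\{3,4\}),\qquad w_{12}\le m_1+m_2,\qquad w_{34}\le m_3+m_4. \tag{E}$$

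Define
$$q(u)=\sum_{i=1}^4u_i(u_i-W_i).$$
For distinct vectors with $|u|=|v|$, write $u\prec v$ if either $q(u)<q(v)$, or $q(u)=q(v)$ and the first nonzero entry of $u-v$ is positive. This is a total order in each degree. In a fixed degree, $2q(u)$ differs by a constant from $\sum_{i<j}s_{ij}(u)^2$, so the monomials with the most evenly distributed slacks come first.

The next lemma is modelled on the exchange argument for polymatroidal ideals [HT]. Its first step is the usual exchange estimate for a separable convex function, familiar from discrete convex analysis [M].

**Lemma 3** (Exchange). *Let $x^u,x^v\in I$ have degree $d$, with $u\prec v$. Suppose $I$ has no witness of degree $d-2$. Then there are indices $i,j$ with $u_i>v_i$ and $u_j<v_j$ such that $v'=v+e_i-e_j$ satisfies $v'\prec v$ and $x^{v'}\in I$.*

*Proof.* Put $\delta=u-v$ and $y_p=2v_p-W_p$. Let
$$P=\{p:\delta_p>0\},\qquad N=\{p:\delta_p<0\},\qquad t=\sum_{p\in P}\delta_p=\sum_{p\in N}|\delta_p|>0.$$
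Let $i$ be the smallest index in $P$ at which $y$ attains its minimum on $P$. Let $j$ be **any** index in $N$ at which $y$ attains its maximum on $N$. Then $v'=v+e_i-e_j$ lies in $\mathbb N^4$.

*Step 1: every such choice of $j$ gives $v'\prec v$.* We have
$$
\begin{aligned}
0\ \ge\ q(u)-q(v)&=\sum_{p\in P}\delta_p(y_p+\delta_p)+\sum_{p\in N}|\delta_p|\,(|\delta_p|-y_p)\\
&\ge\ t(y_i+1)+t(1-y_j)\ =\ t\,\bigl(q(v')-q(v)\bigr).
\end{aligned}
$$
If $q(v')<q(v)$, we are done. Otherwise equality holds throughout. Then $y$ is constant on $P$, so $i=\min P$. Also $q(u)=q(v)$, so $u\prec v$ gives $\min P<\min N$. Thus $i<j$, and again $v'\prec v$.

*Step 2: some such choice of $j$ gives $x^{v'}\in I$.* Suppose $x^{v'}\notin I$. In passing from $v$ to $v'$, only the slacks $s_{jk}$ with $k\ne i,j$ decrease, and they decrease by one. So $s_{jk}(v)=0$ for some $k\ne i,j$. Let $l$ be the fourth index.

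Since $s_{jk}(u)\ge0$, we have $\delta_j+\delta_k\ge0$, and hence $\delta_i+\delta_l\le0$. Therefore $P=\{i,k\}$ and $N=\{j,l\}$. The identity $W_j+W_k-W_i-W_l=2(w_{jk}-w_{il})$ gives
$$(y_k-y_i)+(y_j-y_l)=2s_{jk}(v)-2s_{il}(v)=-2s_{il}(v)\le0 .$$
Both summands on the left are nonnegative, by the choice of $i$ and $j$. Hence
$$s_{jk}(v)=s_{il}(v)=0\qquad\text{and}\qquad y_l=y_j.$$

In particular, $l$ is also a permitted choice for $j$. Suppose this choice fails too. Since $k$ is the only element of $P\setminus\{i\}$, the same argument gives $s_{lk}(v)=s_{ij}(v)=0$. Then $m=v-e_j-e_l\in\mathbb N^4$ has slack $-1$ on the four pairs $ij,\ il,\ kj,\ kl$, while
$$s_{ik}(m)=s_{ik}(v)\ge0,\qquad s_{jl}(m)\ge s_{jl}(u)\ge0.$$
So $m$ is a witness of degree $d-2$, a contradiction. ∎

**Proof of Theorem 2.** Suppose $I$ is not exceptional, and list the monomials of $I_d$ in the order $\prec$. Let $L$ be the ideal generated by the predecessors $x^u$ of a given monomial $x^v$. Then $L:x^v$ is generated by the monomials $x^u/\gcd(x^u,x^v)$. By Lemma 3, each of these is divisible by a variable $x_i$ with $x_ix^v=x_jx^{v'}\in L$. So $L:x^v$ is generated by variables, and $(I_d)$ has a linear resolution.

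Conversely, suppose (E) holds, and put
$$d=|m|+2=w_{13}+w_{24}=w_{14}+w_{23}.$$
For $x^u\in I_d$ we have $s_{13}(u)+s_{24}(u)=s_{14}(u)+s_{23}(u)=0$, so these four slacks vanish. The exponents of two distinct monomials of $I_d$ therefore differ by a nonzero multiple of $(1,1,-1,-1)$. Their least common multiple then has degree at least $d+2$, so $(I_d)$ has no linear syzygies. But $(I_d)$ is not principal, since it contains $x^mx_1x_2$ and $x^mx_3x_4$. Its resolution is therefore not linear. ∎

## 3. Proof of Theorem 1

We first follow a witness through a reduction.

**Lemma 4.** *Let $I$ be exceptional and let $W_i$ be maximal. Then reducing the facet $i$ is admissible. Moreover, either $I$ is a (2,2) complete intersection or $I:x_i$ is exceptional.*

*Proof.* The symmetries of (E) act transitively on the indices, so we may assume that (E) holds and $i=1$. Since $W_1-W_2=2(m_1-m_2)$, we have $m_1\ge m_2$. Hence
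$$w_{13}\ge w_{23},\qquad w_{14}\ge w_{24},\qquad w_{13}+w_{14}>m_3+m_4\ge w_{34},$$
and the reduction is admissible.

If $m_1>0$, then $m-e_1$ is a witness for $I:x_1$. If $m_1=0$, then $m_2=w_{12}=0$, and
$$W_1=m_3+m_4+2,\qquad W_3=2m_3+2+w_{34},\qquad W_4=2m_4+2+w_{34}.$$
Maximality of $W_1$ forces $w_{34}=0$ and $m_3=m_4=:c$. If $c=0$, then $I=Q$. If $c>0$, then $(c,c,0,0)$ also satisfies (E), and we are back in the case $m_1>0$. ∎

The next lemma is known from [MN]; we include a direct proof. The obstruction used in part (b) is the one found in [F] and [GH].

**Lemma 5.** *Let $I$ be nontrivial and let $W_i$ be maximal.*

**(a)** *If reducing the facet $i$ is admissible, then $I$ is ACM if and only if $I:x_i$ is ACM.*

**(b)** *If it is not admissible, then $I$ is not ACM.*

*Proof.* (a) Here $I+(x_i)=(x_i,F_i)$, so there is an exact sequence
$$0\to \bigl(R/(I:x_i)\bigr)(-1)\to R/I\to R/(x_i,F_i)\to0 .$$
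The last module is a complete intersection of depth 2. The depth lemma gives the claim.

(b) Renumber so that $i=1$ and $w_{34}>w_{13}+w_{14}$. Then $W_1\ge W_3$ gives $w_{12}>w_{23}$, and $W_1\ge W_4$ gives $w_{12}>w_{24}$. So the vector
$$n=(0,\ w_{12}-1,\ w_{13},\ w_{34}-w_{13}-1)\in\mathbb N^4$$
satisfies $I:x^n=(x_1,x_2)\cap(x_3,x_4)$. For $b=n+(1,1,1,1)$, the faces of $\Delta_b$ are the sets containing neither $\{1,2\}$ nor $\{3,4\}$. Thus $\Delta_b$ is a 4-cycle and $\beta_{2,b}(I)=1$. Hence $\operatorname{pd}R/I\ge3$ and $\operatorname{depth}R/I\le1$. ∎

**Proof of Theorem 1.** Fix a reduction sequence of $I$.

Suppose $I$ is not componentwise linear. By Theorem 2 it is exceptional. By Lemma 4, the steps are admissible and the terms stay exceptional until a (2,2) complete intersection appears. One must appear, because the last term $R$ is not exceptional. So (iii) implies (i). Moreover, a complete intersection is ACM, so $I$ is ACM by Lemma 5(a). This proves (a).

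Taking $r=1$ shows that (ii) implies (iii).

Suppose some term is $(0,r,r,r,r,0)$ with $r\ge1$. That term has the witness $(r-1,r-1,0,0)$. Since it is a monomial colon of $I$, the ideal $I$ is exceptional too. By Theorem 2, $I$ is not componentwise linear. So (i) implies (ii).

Finally, if $I$ is ACM, then Lemma 5 shows inductively that every step is admissible and every term is ACM. ∎

## 4. Further consequences

Put $D=\max\{a_1+a_6,\ a_2+a_5,\ a_3+a_4\}$. Condition (E) implies
$$a_1+a_6\le|m|<|m|+2=a_2+a_5=a_3+a_4. \tag{$*$}$$
In particular, every witness has degree $D-2$.

**Corollary 6** (Closed criterion). *Number the variables so that $a_1+a_6\le\min\{a_2+a_5,\ a_3+a_4\}$. Then $I$ fails to be componentwise linear if and only if $a_2+a_5=a_3+a_4$ and*
$$\max\Bigl\{0,\ a_2-a_4,\ \Bigl\lceil\frac{a_1+a_2-a_4}{2}\Bigr\rceil\Bigr\}<\min\Bigl\{a_2,\ a_3,\ \Bigl\lfloor\frac{a_2+a_3-a_6}{2}\Bigr\rfloor\Bigr\}.$$

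*Proof.* By $(*)$, a witness must satisfy (E) in the given numbering, and its existence forces $a_2+a_5=a_3+a_4$. Given this equality, the integer solutions of the four equations in (E) are
$$m=(t,\ t+a_4-a_2,\ a_2-1-t,\ a_3-1-t),\qquad t\in\mathbb Z.$$
The remaining conditions are $m\in\mathbb N^4$, $a_1\le m_1+m_2$ and $a_6\le m_3+m_4$. They say exactly that $t$ is at least the displayed maximum and $t+1$ is at most the displayed minimum. ∎

**Corollary 7** (Linear quotients). *If $I$ is componentwise linear, then its minimal generators, ordered by degree and then by $\prec$, have linear quotients.*

*Proof.* Let $x^u$ precede $x^v$ in this list, and let $L$ be generated by all predecessors of $x^v$. We need an index $i$ with $u_i>v_i$ and $x_ix^v\in L$. The ideal $L$ contains every monomial of $I$ of degree less than $|v|$. It also contains every $x^{v'}\in I$ of degree $|v|$ with $v'\prec v$. So Theorem 2 and Lemma 3 settle the case $|u|=|v|$.

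Suppose $|u|<|v|$, and define $\delta$, $P$ and $N$ as before. Call $p$ a *partner* of $j\in N$ if $s_{jp}(v)=0$. Each $j\in N$ has a partner, because $x^v$ is a minimal generator. Each partner $p$ of $j$ satisfies $\delta_p\ge|\delta_j|$, and so lies in $P$.

Since $\sum_p\delta_p<0$, the elements of $N$ cannot be assigned distinct partners. Hence $|N|$ is 2 or 3, and all elements of $N$ have the same unique partner $i$. Indeed, for $|N|=2$ distinct partners could otherwise be chosen, and for $|N|=3$ we have $|P|=1$.

Take distinct $j,l\in N$, let $k$ be the fourth index, and put $v'=v+e_i-e_j-e_l$. Only the slacks $s_{jk}$, $s_{lk}$ and $s_{jl}$ decrease. The first two were positive and drop by one, while $s_{jl}(v')\ge s_{jl}(u)\ge0$. Thus $x^{v'}\in I$. Since $|v'|<|v|$, we get $x_ix^v=x_jx_lx^{v'}\in L$. ∎

The last corollary settles, in four variables, the question of componentwise linearity for the ideals studied in [FVT].

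**Corollary 8.** *Let $J=\bigcap_S(x_i:i\in S)^{w_S}$, where $S$ runs over the nonempty subsets of $\{1,2,3,4\}$ and $w_S\in\mathbb N$. Let $I$ be the intersection of the terms with $|S|=2$, and define $D$ from $I$ as above. Then $J$ fails to be componentwise linear if and only if $I$ is exceptional and $\dim_KJ_D\ge2$. In that case $(J_D)$ is the only component without a linear resolution.*

*Proof.* In a fixed degree $d$ with $J_d\ne0$, the terms with $|S|\ne2$ impose only lower and upper bounds on individual exponents. In Lemma 3, each coordinate of $v'$ lies between the corresponding coordinates of $u$ and $v$. So $x^u,x^v\in J$ implies $x^{v'}\in J$. As in the proof of Theorem 2, $(J_d)$ therefore has a linear resolution unless $I$ is exceptional and $d=D$.

In that remaining case, the monomials of $J_D\subseteq I_D$ have no linear syzygies, again by the proof of Theorem 2. So $(J_D)$ has a linear resolution exactly when $\dim_KJ_D\le1$. ∎
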